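# A short proof of reducibility for the relativistic Schrödinger equation with unbounded perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Sun and Li on the reducibility of the relativistic Schrödinger equation on the circle under quasi-periodic perturbations of order $1/2$. The KAM iteration inverts only finite matrices and is governed by one recursive inequality. It uses no separation of eigenvalues, so the hypothesis of Sun and Li on the mean of the symbol can be dropped.

## 1. Introduction

We consider the equation
$$
\mathrm i\partial_t u=(-\partial_{xx}+\mathfrak m^2)^{1/2}u+\varepsilon W(\omega t)u,\qquad x\in\mathbb T=\mathbb R/2\pi\mathbb Z. \tag{1.1}
$$
Here $\mathfrak m\ge0$, $\omega\in\Omega=[1,2]^d$, and $W(\theta)$, $\theta\in\mathbb T^d$, is a Hermitian pseudo-differential operator of order $1/2$. The problem is to make (1.1) autonomous and block diagonal by a quasi-periodic change of unknown that is bounded on a given Sobolev space.

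Reducibility under unbounded perturbations goes back to Bambusi and Graffi [3]. Most recent results follow Baldi, Berti and Montalto [2]: one first makes the perturbation smoothing and then removes it by a KAM iteration. An abstract version of the first step, which covers (1.1), is due to Bambusi, Grébert, Maspero and Robert [4]. A smoothing remainder can compensate for very weak non-resonance conditions, as shown in [1, 5, 8, 9].

Sun and Li [13] proved reducibility of (1.1) in this way, for $\mathfrak m\le1/4$ and under a condition (C2) on the mean of the symbol of $W$. They regularize by a chain of conjugations, using Egorov-type theorems. From (C2) they derive eigenvalue asymptotics and spectral gaps. They preserve the gaps through a superlinear iteration, which rests on tame estimates for a low and a high decay norm of infinite block matrices.

We keep the two steps and shorten them by three changes.

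1. **The iteration removes only the time dependence.** The whole time average goes into the normal form, which is diagonalized once, at the end, by the spectral theorem. Thus every divisor $\omega\cdot\ell+\mu_i-\mu_j$ has $\ell\ne0$ and can be moved by $\omega$. Gaps, eigenvalue asymptotics and (C2) play no part in the iteration.
2. **We truncate the spatial modes themselves, instead of their differences.** Each homological equation is then an equation for finite matrices, and a crude bound on its solution suffices. A weighted $\ell^1$ norm adapted to the truncation replaces the pair of decay norms and the tame estimates.
3. **The regularization is a single conjugation.** Its generator comes from iterating a polynomial map finitely many times. The remainder never has to be recognized as a pseudo-differential operator, so no Egorov theorem is needed.

**Remark 1.1.** Condition (C2) is described in [13] as indispensable. The gaps can indeed close without it. If $\mathfrak m=0$ and $W$ has symbol $\operatorname{sgn}(j)|j|^{1/2}$, then the modes $j\ge0$ and $-j-1$ have the same energy at $\varepsilon=\sqrt{j+1}-\sqrt j$, for every $\omega$. Theorem 2.3 shows that reducibility holds nevertheless.

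**Remark 1.2.** The averaging and the homological equation of Section 4 are those of [4, 13]. Extending divisors by a cut-off is a standard device; see [1]. Non-diagonal autonomous normal forms appear in Eliasson and Kuksin [7]. Geometrically convergent KAM schemes are due to Rüssmann [12]. Pöschel [10] recast them in weighted $\ell^1$ norms, and Chavaudret and Marmi [6] applied them to cocycles. Section 5 adapts that idea to polynomial weights that include the spatial modes.

Section 2 states the results and Section 3 introduces the norm. Sections 4 and 5 carry out the two steps, and Section 6 combines them. The Appendix proves the standard facts about pseudo-differential operators that we use. Otherwise we rely only on textbook functional analysis.

*Notations.* On vectors, $|\cdot|$ is the maximum norm and $\langle\cdot\rangle=\max\{1,|\cdot|\}$. We write $\operatorname{ad}_BA=[B,A]$. Constants $C_d$ depend only on $d$. Constants $C$ may also depend on $\mathfrak m$, $W$, regularity indices and the Diophantine constant $\gamma$. They never depend on $\varepsilon$, the frequencies or the truncation $N$.

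## 2. Main results

### 2.1. Function spaces and pseudo-differential operators

Let $e_j=e^{\mathrm ijx}$. The space $H^\sigma$ has norm $\|u\|_{H^\sigma}^2=\sum_j\langle j\rangle^{2\sigma}|\hat u(j)|^2$, and $L^2=H^0$, $H^\infty=\bigcap_\sigma H^\sigma$. We set $f(D)e_j=f(j)e_j$. The orthogonal projection onto $E_N=\operatorname{span}\{e_j:|j|\le N\}$ is $\Pi_N$.

**Definition 2.1.** A family $A(\theta)$ belongs to $C^\infty(\mathbb T^d,OPS^m)$ if $A(\theta)e_j=a(\theta,x,j)e_j$, where the complex-valued symbol $a$ satisfies
$$
|\partial_{\theta,x}^\alpha\Delta^q a(\theta,x,j)|\le C_{\alpha,q}\langle j\rangle^{m-q}\qquad\text{for all }\alpha,q. \tag{2.1}
$$
Here $\Delta f(j)=f(j+1)-f(j)$.

**Definition 2.2.** Let $r\ge0$. A family $U(\theta)$ of unitary operators on $L^2$ is *$r$-admissible* if $U$ and $U^{-1}$ are

- strongly continuous families in $\mathcal L(H^\sigma)$ for $-1\le\sigma\le r$, and hence bounded uniformly in $\theta$;
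- strongly $C^1$ from $H^\sigma$ to $H^{\sigma-1}$ for $0\le\sigma\le r$.

Such a family *conjugates* $\mathbf H(\theta)$ to $\mathbf H'(\theta)$ if
$$
-\mathrm i\,\omega\cdot\partial_\theta U+\mathbf HU=U\mathbf H'\qquad\text{in }\mathcal L(L^2,H^{-1}). \tag{2.2}
$$

Identity (2.2) says that $u=U(\omega t)w$ turns $\mathrm i\partial_tu=\mathbf H(\omega t)u$ into $\mathrm i\partial_tw=\mathbf H'(\omega t)w$. By the product rule, admissible conjugations can be composed.

### 2.2. Main results

Our only hypothesis is

**(C1)** $W$ is Hermitian and belongs to $C^\infty(\mathbb T^d,OPS^{1/2})$.

**Theorem 2.3.** *Assume (C1), and let $\mathfrak m\ge0$ and $r\ge0$. There are $\varepsilon^*>0$ and closed sets $\Omega_\varepsilon\subseteq\Omega$, $0<\varepsilon<\varepsilon^*$, with $\operatorname{meas}(\Omega\setminus\Omega_\varepsilon)\to0$ as $\varepsilon\to0$, such that the following holds. For each $\omega\in\Omega_\varepsilon$, an $r$-admissible family $U(\theta,\omega)$ conjugates (1.1) to*
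$$
\mathrm i\partial_tw=\mathbf H^\infty w,\qquad \mathbf H^\infty e_j=\lambda_je_j,
$$
*where the $\lambda_j=\lambda_j(\omega)$ are real and*
$$
\big|\lambda_j-\sqrt{j^2+\mathfrak m^2}\,\big|\le\sqrt{\varepsilon\langle j\rangle}. \tag{2.3}
$$

In particular, $\mathbf H^\infty$ is block diagonal. Its blocks are the $2\times2$ Hermitian matrices $\operatorname{diag}(\lambda_j,\lambda_{-j})$, $j\ge1$, and the real number $\lambda_0$, which is close to $\mathfrak m$. So Theorem 2.3 contains [13, Theorem 2.6]. That theorem also assumes $\mathfrak m\le1/4$ and (C2), namely that the mean of the symbol over $(\theta,x)$ is $a\langle j\rangle^{1/2}+O(1)$ for a constant $a$.

Since $e^{-\mathrm it\mathbf H^\infty}$ is an isometry of $H^r$, we obtain the following.

**Corollary 2.4.** *For $\omega\in\Omega_\varepsilon$ there is $c\ge1$ such that every $H^r$ solution of (1.1) satisfies*
$$
c^{-1}\|u(0)\|_{H^r}\le\|u(t)\|_{H^r}\le c\|u(0)\|_{H^r},\qquad t\in\mathbb R.
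$$

Sun and Li also treat the circle $\mathbb R/2\pi\beta\mathbb Z$, with $\beta\in[1/2,1]$ as an extra parameter. Rescaling $x$ and setting $v=1/\beta$ gives the following equation on $\mathbb T$:
$$
\mathrm i\partial_tu=Ku+\varepsilon W(\omega t)u,\qquad Ke_j=\kappa_je_j,\quad \kappa_j=\sqrt{v^2j^2+\mathfrak m^2}. \tag{2.4}
$$
We allow $W$ to depend smoothly on $v$, with (2.1) holding uniformly for each $v$-derivative. For a Borel set $\mathcal O\subseteq\tilde\Omega=[1,2]^{d+1}$, put
$$
\operatorname{meas}_\omega\mathcal O=\sup_{v\in[1,2]}\operatorname{meas}\{\omega:(\omega,v)\in\mathcal O\}.
$$

**Theorem 2.5.** *Assume (C1), and let $\mathfrak m,r\ge0$. For small $\varepsilon>0$ there are closed sets $\tilde\Omega_\varepsilon\subseteq\tilde\Omega$, with $\operatorname{meas}_\omega(\tilde\Omega\setminus\tilde\Omega_\varepsilon)\to0$ as $\varepsilon\to0$, on which the conclusion of Theorem 2.3 holds for (2.4), with $\kappa_j$ replacing $\sqrt{j^2+\mathfrak m^2}$ in (2.3).*

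By Fubini's theorem, this contains [13, Theorem 2.8]. Its section $v=1$ is Theorem 2.3. We prove Theorem 2.5 directly, since $v$ is a passive parameter throughout.

## 3. Matrix representation of linear operators

Define the entries $A_{ij}(\ell)$ of a family $A(\theta)$ by
$$
A(\theta)e_j=\sum_{\ell\in\mathbb Z^d,\ i\in\mathbb Z}A_{ij}(\ell)e^{\mathrm i\ell\cdot\theta}e_i .
$$
The family is Hermitian exactly when $A_{ij}(\ell)=\overline{A_{ji}(-\ell)}$. Put $\rho=\rho(\ell,i,j)=\max\{|\ell|,|i|,|j|\}$. The truncation $T_NA$ keeps the entries with $\rho\le N$ and sets the others to zero.

Let $\mathcal O\subseteq\tilde\Omega$ be compact. All entries are assumed continuous in $(\omega,v)\in\mathcal O$. We write $\operatorname{lip}f$ for the supremum over $v$ of the Lipschitz constant of $f(\cdot,v)$. For operators, it is measured in $\mathcal L(L^2)$. For scalars, $|f|^{\mathrm{Lip}}=\sup|f|+\operatorname{lip}f$ is a submultiplicative norm.

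**Definition 3.1.** Fix an integer $s\ge0$. For $N\ge1$, set
$$
|A|_N=\sum_{\ell,i,j}\Big(1+\frac{\rho}{N}\Big)^s|A_{ij}(\ell)|^{\mathrm{Lip}}.
$$

**Lemma 3.2.**

1. *We have $|AB|_N\le|A|_N|B|_N$ and $|A|_{2N}\le|A|_N$.*
2. *We have $|A-T_NA|_{2N}\le(3/4)^s|A|_N$.*
3. *Both $\|A(\theta)\|_{\mathcal L(L^2)}$ and $\operatorname{lip}A(\theta)$ are at most $|A|_N$. If $A=T_NA$, then $A$ and its first $\theta$-derivatives have norm at most $N^{|\sigma|+1}|A|_N$ in $\mathcal L(H^\sigma)$.*

*Proof.* The weight decreases with $N$. It is submultiplicative because $\rho(\ell+\ell',i,j)\le\rho(\ell,i,k)+\rho(\ell',k,j)$. This gives (1).

For (2), use $1+t/2\le\frac34(1+t)$ for $t=\rho/N\ge1$.

For (3), the elementary matrix sending $e_j$ to $e_i$ has norm $(\langle i\rangle/\langle j\rangle)^\sigma$ on $H^\sigma$, and a $\theta$-derivative costs at most a factor $|\ell|$. ∎

## 4. Reduction of the order of the perturbation

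Let $p=(\omega,v,\varepsilon)\in\tilde\Omega\times[0,1]$. Denote by $\mathcal A^m$ the class of families whose symbols are smooth in $p$ and satisfy (2.1), uniformly in $p$, together with each $p$-derivative. Equivalently, the Fourier coefficients $a_\nu(j)=A_{j+k,j}(\ell)$ of the symbol, where $\nu=(\ell,k)$, satisfy
$$
|\partial_p^\alpha\Delta^qa_\nu(j)|\le C_{\alpha,q,n}\langle\nu\rangle^{-n}\langle j\rangle^{m-q}\qquad\text{for all }\alpha,q,n. \tag{4.1}
$$
By Lemma A.1, $[\mathcal A^m,\mathcal A^{m'}]\subseteq\mathcal A^{m+m'-1}$.

Write $K=v|D|+Q$. For $j\ne0$, the symbol of $Q$ is $|j|^{-1}f(v,|j|^{-1})$, with the smooth function $f(v,z)=\mathfrak m^2/(v+\sqrt{v^2+\mathfrak m^2z^2})$. Hence $Q\in\mathcal A^{-1}$. Put
$$
L_0=-\mathrm i\,\omega\cdot\partial_\theta+v|D|,\qquad V=Q+\varepsilon W\in\mathcal A^{1/2}.
$$
Fix $\gamma\in(0,1]$ and define the compact set
$$
\mathcal O_0=\big\{(\omega,v)\in\tilde\Omega:\ |\omega\cdot\ell+vh|\ge\gamma\langle\ell\rangle^{-d-1}\ \text{ for all }(\ell,h)\in\mathbb Z^{d+1}\setminus\{0\}\big\}.
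$$
The conditions with $\ell=0$ always hold. For $\ell\ne0$, only those with $|h|\le2d|\ell|+1$ can fail. At fixed $v$, each of these removes a set of measure at most $2\gamma|\ell|^{-d-2}$. Summing gives
$$
\operatorname{meas}_\omega(\tilde\Omega\setminus\mathcal O_0)\le C_d\gamma. \tag{4.2}
$$

Let $X^{\mathrm{av}}$ be the part of $X$ formed by the entries with $\ell=0$ and $|i|=|j|$. It is independent of $\theta$ and commutes with every $\Pi_N$.

**Lemma 4.1.** *There is a linear map $\mathcal I$ such that, for every $m$ and $X\in\mathcal A^m$, both $\mathcal IX$ and $X^{\mathrm{av}}$ lie in $\mathcal A^m$, and*
$$
[L_0,\mathcal IX]=X-X^{\mathrm{av}}\qquad\text{for }(\omega,v)\in\mathcal O_0. \tag{4.3}
$$
*If $X$ is Hermitian, then $X^{\mathrm{av}}$ is Hermitian and $\mathcal IX$ is skew-Hermitian. Moreover, $\mathcal I(X^{\mathrm{av}})=0$.*

*Proof.* Choose a smooth odd real function $\phi$ with $\phi(t)=1/t$ for $|t|\ge1$. With $c_\ell=\gamma^{-1}\langle\ell\rangle^{d+1}$, set
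$$
g(\ell,h)=c_\ell\,\phi\big(c_\ell(\omega\cdot\ell+vh)\big),\qquad (\mathcal IX)_{ij}(\ell)=g(\ell,|i|-|j|)X_{ij}(\ell).
$$
The function $g$ is real and odd in $(\ell,h)$, which gives the last two assertions about $\mathcal I$. On $\mathcal O_0$ it equals $(\omega\cdot\ell+vh)^{-1}$ for $(\ell,h)\ne0$. Commutation with $L_0$ multiplies each entry by $\omega\cdot\ell+v(|i|-|j|)$, so (4.3) follows.

To check (4.1), note that $\mathcal I$ multiplies the coefficient of index $\nu=(\ell,k)$ by $g_\nu(j)=g(\ell,|j+k|-|j|)$. Since $\big||j+k|-|j|\big|\le|k|$, each $p$-derivative of $g_\nu$ is bounded by a power of $\langle\nu\rangle$. Also, $g_\nu$ is constant on each of the half-lines $j\ge|k|$ and $j\le-|k|$. Thus for $q\ge1$ we have $\Delta^qg_\nu(j)=0$ unless $|j|\le|k|+q$. Hence, for all $q\ge0$,
$$
|\partial_p^\alpha\Delta^qg_\nu(j)|\le C\langle\nu\rangle^{C_\alpha+q}\langle j\rangle^{-q}.
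$$
By the Leibniz rule, multiplication by $g_\nu$ preserves (4.1).

The same argument applies to $X^{\mathrm{av}}$, with $g$ replaced by the indicator of $(\ell,h)=0$, which is real and even. ∎

**Theorem 4.2.** *For every integer $s\ge0$ there is a skew-Hermitian $B\in\mathcal A^{1/2}$ such that, on $\mathcal O_0$, the family $e^{-B}$ conjugates $K+\varepsilon W$ to $\Lambda_0+P_0(\theta)$. Both terms are Hermitian. The operator $\Lambda_0$ is independent of $\theta$ and commutes with every $\Pi_N$. For each $\sigma\in\mathbb R$,*
$$
\|\Lambda_0-K\|_{\mathcal L(H^\sigma,H^{\sigma-1/2})}\le C\varepsilon,\qquad \operatorname{lip}\Lambda_0\le C\varepsilon,\qquad |P_0|_1\le C\varepsilon. \tag{4.4}
$$

*Proof.* Put $S=s+d+3$ and $M=2S+5$. For Hermitian $X\in\mathcal A^{1/2}$, define for all $p$
$$
B=\mathcal IX,\qquad Y=X^{\mathrm{av}}-X+[B,V],\qquad F(X)=V+[B,V]+\sum_{n=2}^M\frac{\operatorname{ad}_B^{n-1}Y}{n!}.
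$$
Both $Y$ and $F(X)$ are Hermitian. Lemma A.2 provides the group $e^{tB}$. On $\mathcal O_0$ we have $Y=[B,L_0+V]$ by (4.3). There, Taylor's formula for $t\mapsto e^{tB}(L_0+V)e^{-tB}$, acting on smooth functions of $(\theta,x)$, gives
$$
e^B(L_0+V)e^{-B}=L_0+X^{\mathrm{av}}+P_0, \tag{4.5}
$$
where
$$
P_0=F(X)-X+\frac1{M!}\int_0^1(1-t)^Me^{tB}(\operatorname{ad}_B^MY)e^{-tB}\,dt. \tag{4.6}
$$
By density, (4.5) gives (2.2) with $\Lambda_0=v|D|+X^{\mathrm{av}}$. Formula (4.6) defines $P_0$ for all $p$.

*Choice of $X$.* The difference $F(X)-V$ is a finite linear combination of iterated commutators, each with at least two factors taken from $\mathcal IX$, $X^{\mathrm{av}}$, $X$ and $V$. Commutation with an element of $\mathcal A^{1/2}$ lowers the order by $1/2$. Hence $F(X)-V\in\mathcal A^0$. Changing one factor at a time also gives
$$
X-X'\in\mathcal A^m\quad\Longrightarrow\quad F(X)-F(X')\in\mathcal A^{m-1/2}.
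$$
Let $X_0=V$ and $X_{n+1}=F(X_n)$. By induction, $X_{n+1}-X_n\in\mathcal A^{-n/2}$. We take $X=X_M$. Then $X-V\in\mathcal A^0$, and both $F(X)-X$ and $\operatorname{ad}_B^MY$ lie in $\mathcal A^{(1-M)/2}=\mathcal A^{-S-2}$.

At $\varepsilon=0$ we have $V=Q=Q^{\mathrm{av}}$, so $\mathcal IQ=0$ and every $X_n$ equals $Q$. Therefore $X-V$, $B$ and $P_0$ vanish at $\varepsilon=0$.

*Estimate of $\Lambda_0$.* We have
$$
\Lambda_0=K+\varepsilon W^{\mathrm{av}}+(X-V)^{\mathrm{av}}.
$$
Only the last term depends on $\omega$. It lies in $\mathcal A^0$ and vanishes at $\varepsilon=0$, so it and its $\omega$-derivatives are $O(\varepsilon)$ on every $H^\sigma$. This proves the first two bounds in (4.4).

*Estimate of $P_0$.* By (4.6), the Leibniz rule and Lemmas A.1 and A.2, $\partial_{\theta,p}^\alpha P_0$ is uniformly bounded from $H^\sigma$ to $H^{\sigma+S+2-|\alpha|}$, for each $\sigma$. Let $R$ be $\partial_\varepsilon P_0$ or $\partial_{\omega_k}\partial_\varepsilon P_0$. Then $R$ is bounded from $L^2$ to $H^S$ and from $H^{-S}$ to $L^2$, and its $\theta$-derivatives up to order $S$ are bounded on $L^2$. These three facts give
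$$
|R_{ij}(\ell)|\le C\min\{\langle i\rangle^{-S},\langle j\rangle^{-S},\langle\ell\rangle^{-S}\}\le C(1+\rho)^{-S}.
$$
Integrating from $\varepsilon=0$, we get $|(P_0)_{ij}(\ell)|^{\mathrm{Lip}}\le C\varepsilon(1+\rho)^{-S}$. Since $(1+\rho)^{s-S}=(1+\rho)^{-d-3}$ is summable over $\mathbb Z^{d+2}$, the last bound follows. ∎

## 5. KAM reducibility

### 5.1. The reducibility theorem

Increasing $r$ only strengthens Theorem 2.5, so from now on $r$ is a positive integer. We fix
$$
\tau=2d+r+11,\qquad s=3\tau+3,\qquad\text{so that}\quad(3/4)^s\le2^{-\tau-1}. \tag{5.1}
$$
This section uses only the following two assumptions on the compact set $\mathcal O_0$.

**(A1)** The operator $\Lambda_0\in\mathcal L(L^2,H^{-1})$ is Hermitian, is independent of $\theta$, commutes with every $\Pi_N$, and has $\operatorname{lip}\Lambda_0\le1/8$.

**(A2)** The family $P_0$ is Hermitian and $|P_0|_1\le\eta$.

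**Theorem 5.1.** *There is $\eta_*=\eta_*(d,r,\gamma)>0$ with the following property. If (A1) and (A2) hold with $\eta\le\eta_*$, there is a compact set $\mathcal O_\infty\subseteq\mathcal O_0$ with*
$$
\operatorname{meas}_\omega(\mathcal O_0\setminus\mathcal O_\infty)\le C_d\gamma,
$$
*on which an $r$-admissible family $\Phi$ conjugates $\Lambda_0+P_0$ to $\Lambda_0+Z_\infty$. The operator $Z_\infty$ is Hermitian and independent of $\theta$, and $\|Z_\infty\|_{\mathcal L(H^\sigma)}\le C\eta$ for $|\sigma|\le r$.*

One step of the iteration starts from an integer $N\ge1$ and two Hermitian families $\Lambda$ and $P(\theta)$ on a compact set $\mathcal O$. We assume that $\Lambda$ is independent of $\theta$, commutes with $\Pi_N$, and has $\operatorname{lip}\Lambda\le1/4$, and that $|P|_N<\infty$. Split
$$
T_NP=Z+\tilde P,
$$
where $Z$ is the mean of $T_NP$ over $\theta$. Both $|Z|_N$ and $|\tilde P|_N$ are at most $|P|_N$. The step adds $Z$ to $\Lambda$ and removes $\tilde P$.

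Let $\mu_{-N}\le\dots\le\mu_N$ be the eigenvalues of $\Lambda$ on $E_N$. By (A.4), they are continuous and $\operatorname{lip}\mu_i\le1/4$. With $\delta=\gamma N^{-d-3}$, define the compact set
$$
\mathcal O_+=\big\{(\omega,v)\in\mathcal O:\ |\omega\cdot\ell+\mu_i-\mu_j|\ge\delta\ \text{ for }0<|\ell|\le N,\ |i|,|j|\le N\big\}. \tag{5.2}
$$

### 5.2. The homological equation

**Lemma 5.2.** *On $\mathcal O_+$ there is a skew-Hermitian $G=T_NG$ such that*
$$
-\mathrm i\,\omega\cdot\partial_\theta G+[\Lambda,G]=\tilde P,\qquad |G|_N\le C_1N^{2d+9}|P|_N, \tag{5.3}
$$
*where $C_1=C_1(d,s,\gamma)$.*

*Proof.* Give the matrices on $E_N$ the Hilbert–Schmidt inner product. For $0<|\ell|\le N$, the map
$$
\mathcal M_\ell X=(\omega\cdot\ell)X+[\Lambda,X]
$$
is self-adjoint on this space, with eigenvalues $\omega\cdot\ell+\mu_i-\mu_j$. Thus $\|\mathcal M_\ell^{-1}\|\le\delta^{-1}$ on $\mathcal O_+$. Define $G(\ell)=\mathcal M_\ell^{-1}\tilde P(\ell)$ for these $\ell$, and $G(\ell)=0$ otherwise. This solves the equation. Since $(\mathcal M_\ell X)^*=-\mathcal M_{-\ell}X^*$, we have $G(\ell)^*=-G(-\ell)$.

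The Lipschitz constant of $\mathcal M_\ell$ is at most $dN+1$. By the identity $A^{-1}-A'^{-1}=A^{-1}(A'-A)A'^{-1}$, that of $\mathcal M_\ell^{-1}$ is at most $(dN+1)\delta^{-2}$. The elementary matrices in the Fourier basis form a fixed orthonormal basis of $(2N+1)^2$ elements. In this basis, every coefficient of $\mathcal M_\ell^{-1}$ is therefore continuous and has Lip norm at most $C_dN\delta^{-2}$.

For $\rho\le N$, the weight in Definition 3.1 lies between $1$ and $2^s$. Hence
$$
|G|_N\le2^s(2N+1)^2\,C_dN\delta^{-2}|P|_N\le C_1N^{2d+9}|P|_N.\qquad∎
$$

**Lemma 5.3.** *On $\mathcal O_+$, the family $e^{-G}$ conjugates $\Lambda+P$ to $\Lambda+Z+P_+$, where $P_+$ is Hermitian and*
$$
|P_+|_{2N}\le\Big((3/4)^s+2\big(e^{2|G|_N}-1\big)\Big)|P|_N. \tag{5.4}
$$

*Proof.* Let $L=-\mathrm i\,\omega\cdot\partial_\theta+\Lambda$. By (5.3), $[G,L]=-\tilde P$. Differentiating $e^{tG}Le^{-tG}$, which changes only on $E_N$, gives
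$$
e^GLe^{-G}=L-\int_0^1e^{t\operatorname{ad}_G}\tilde P\,dt.
$$
Therefore $e^G(L+P)e^{-G}=L+Z+P_+$, with
$$
P_+=(P-T_NP)+(e^{\operatorname{ad}_G}-1)P-\int_0^1(e^{t\operatorname{ad}_G}-1)\tilde P\,dt.
$$
All three terms are Hermitian. Lemma 3.2(2) bounds the first. For the other two, expand the exponentials and use $|\operatorname{ad}_GA|_N\le2|G|_N|A|_N$ and $|\cdot|_{2N}\le|\cdot|_N$. ∎

### 5.3. Proof of the reducibility theorem

**Iteration.** Choose $\eta_*\le1/16$ so that $2(e^{2C_1\eta_*}-1)\le2^{-\tau-1}$. Starting from $(\mathcal O_0,\Lambda_0,P_0)$, apply the step with $N=2^n$ for $n=0,1,\dots$. It produces $\mathcal O_{n+1}$, $G_n$, $Z_n$, $\Lambda_{n+1}=\Lambda_n+Z_n$ and $P_{n+1}$. We claim that every step is allowed and that
$$
|P_n|_{2^n}\le\eta\,2^{-n\tau}. \tag{5.5}
$$

For $n=0$, (5.5) is (A2). Suppose it holds up to $n$, and put $N=2^n$. For $k<n$ we have $Z_k=\Pi_{2^k}Z_k\Pi_{2^k}$, so $\Lambda_n$ commutes with $\Pi_N$. Also,
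$$
\operatorname{lip}\Lambda_n\le\tfrac18+\eta\sum_{k\ge0}2^{-k\tau}\le\tfrac14.
$$
The step is therefore allowed, and (5.3) gives
$$
|G_n|_N\le C_1\eta N^{2d+9-\tau}=C_1\eta N^{-r-2}. \tag{5.6}
$$
By (5.1) and the choice of $\eta_*$, the factor in (5.4) is at most $2^{-\tau}$. This proves (5.5) for $n+1$.

**Measure estimate.** Fix $v$ and a triple $(\ell,i,j)$ in (5.2), and put $f(\omega)=\omega\cdot\ell+\mu_i-\mu_j$. Choose $k$ with $\ell_k\ne0$. If two points of $\mathcal O_n$ differ only in $\omega_k$, then
$$
|f(\omega)-f(\omega')|\ge\big(|\ell_k|-\tfrac12\big)|\omega-\omega'|\ge\tfrac12|\omega-\omega'|.
$$
So $\{|f|<\delta\}$ meets each line in that direction in a set of diameter at most $4\delta$. By Fubini's theorem, its measure is at most $4\delta$. There are at most $(3N)^{d+2}$ triples, whence
$$
\operatorname{meas}_\omega(\mathcal O_n\setminus\mathcal O_{n+1})\le4\cdot3^{d+2}\gamma\,2^{-n}.
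$$
Summing over $n$ gives the required bound for the compact set $\mathcal O_\infty=\bigcap_n\mathcal O_n$.

**Convergence.** Fix a point of $\mathcal O_\infty$ and let $|\sigma|\le r$. By (5.5), (5.6) and Lemma 3.2(3), both $G_n$ and $Z_n$ have norm at most $C\eta2^{-n}$ in the Banach algebra $C^1(\mathbb T^d,\mathcal L(H^\sigma))$. Hence $Z_\infty=\sum_nZ_n$ converges and satisfies the stated bound. The unitary products
$$
\Phi_n=e^{-G_0}\cdots e^{-G_{n-1}}
$$
and their inverses also converge in this algebra, so their limit $\Phi$ is $r$-admissible. Finally, $P_n\to0$ in $\mathcal L(L^2)$. We can thus pass to the limit in $\mathcal L(L^2,H^{-1})$ in
$$
-\mathrm i\,\omega\cdot\partial_\theta\Phi_n+(\Lambda_0+P_0)\Phi_n=\Phi_n(\Lambda_n+P_n).
$$
This proves Theorem 5.1. ∎

## 6. Proof of the main result

*Proof of Theorems 2.5 and 2.3.* Fix $\gamma$ and take $s$ from (5.1). For small $\varepsilon$, Theorem 4.2 gives (A1) and (A2) with $\eta=C\varepsilon$. By Theorem 5.1 and (4.2),
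$$
\operatorname{meas}_\omega(\tilde\Omega\setminus\mathcal O_\infty)\le C_d\gamma. \tag{6.1}
$$
On $\mathcal O_\infty$, the family $e^{-B}\Phi$ conjugates $K+\varepsilon W$ to the constant Hermitian operator $A=\Lambda_0+Z_\infty$, and
$$
\|A-K\|_{\mathcal L(H^\sigma,H^{\sigma-1/2})}\le C\varepsilon,\qquad0\le\sigma\le r. \tag{6.2}
$$

*Diagonalization of $A$.* For small $\varepsilon$, (6.2) and a Neumann series show that $A+1:H^k\to H^{k-1}$ is an isomorphism for $k=1,\dots,r$. Its inverse is compact and Hermitian on $L^2$. Hence $A$ is self-adjoint with domain $H^1$ and has an orthonormal basis of eigenfunctions.

Taking $\sigma=1/4$ in (6.2) gives the quadratic form inequalities
$$
K-C\varepsilon(K+1)^{1/2}\le A\le K+C\varepsilon(K+1)^{1/2}\qquad\text{on }H^1.
$$
If $C\varepsilon\le1/2$, both functions $t\mapsto t\pm C\varepsilon\sqrt{t+1}$ are increasing on $[0,\infty)$. Label the eigenvalues of $A$, with multiplicity, as $\lambda_0\le\lambda_1\le\lambda_{-1}\le\lambda_2\le\lambda_{-2}\le\cdots$. The $\kappa_j$ are ordered in the same way, so the min–max principle gives
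$$
|\lambda_j-\kappa_j|\le C\varepsilon(\kappa_j+1)^{1/2}. \tag{6.3}
$$
In particular, $\lambda_j+1$ is positive and comparable to $\langle j\rangle$.

Let $\psi_j$ be corresponding orthonormal eigenfunctions. Define $\Psi e_j=\psi_j$ and $\mathbf H^\infty e_j=\lambda_je_j$. Then $\Psi$ is unitary and $A\Psi=\Psi\mathbf H^\infty$. On $H^r$ we have
$$
\Psi=(A+1)^{-r}\,\Psi\,(\mathbf H^\infty+1)^r,
$$
and the right side is a composition of isomorphisms $H^r\to L^2\to L^2\to H^r$. By duality and interpolation, $\Psi^{\pm1}$ are bounded on $H^\sigma$ for $|\sigma|\le r$. Consequently,
$$
U(\theta)=e^{-B(\theta)}\Phi(\theta)\Psi
$$
is $r$-admissible and conjugates $K+\varepsilon W$ to $\mathbf H^\infty$.

*Choice of $\gamma$.* For each integer $k\ge1$, choose $\varepsilon_k>0$ so that the construction with $\gamma=1/k$ works for $\varepsilon\le\varepsilon_k$, and so that the right side of (6.3) is then at most $\sqrt{\varepsilon\langle j\rangle}$. We may take $\varepsilon_k$ strictly decreasing to $0$. Set $\varepsilon^*=\varepsilon_1$. For $\varepsilon_{k+1}<\varepsilon\le\varepsilon_k$, use $\gamma=1/k$ and put $\tilde\Omega_\varepsilon=\mathcal O_\infty$.

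By (6.1), $\operatorname{meas}_\omega(\tilde\Omega\setminus\tilde\Omega_\varepsilon)\to0$ as $\varepsilon\to0$. This proves Theorem 2.5. Theorem 2.3 follows with $\Omega_\varepsilon=\{\omega:(\omega,1)\in\tilde\Omega_\varepsilon\}$. ∎

## Appendix

### A.1. Properties of pseudo-differential operators

The next two lemmas are standard; compare [4, 5].

**Lemma A.1.** *Let $A\in\mathcal A^m$ and $B\in\mathcal A^{m'}$. Then $A$ and each of its $(\theta,p)$-derivatives are uniformly bounded from $H^\sigma$ to $H^{\sigma-m}$, for each $\sigma\in\mathbb R$. Moreover, $[A,B]\in\mathcal A^{m+m'-1}$.*

*Proof.* We use the inequality
$$
\langle j+k\rangle^\sigma\le(2\langle k\rangle)^{|\sigma|}\langle j\rangle^\sigma. \tag{A.1}
$$
It shows that multiplication by $e^{\mathrm ikx}$ has norm at most $(2\langle k\rangle)^{|\sigma|}$ on $H^\sigma$. The first claim follows from (4.1) by summing the series $A=\sum_\nu e^{\mathrm i(\ell\cdot\theta+kx)}a_\nu(D)$.

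The coefficient of index $\nu$ of $[A,B]$ is
$$
\sum_{\nu'+\nu''=\nu}\Big(\big(a_{\nu'}(j+k'')-a_{\nu'}(j)\big)b_{\nu''}(j)-\big(b_{\nu''}(j+k')-b_{\nu''}(j)\big)a_{\nu'}(j)\Big).
$$
Up to sign, $a_{\nu'}(j+k'')-a_{\nu'}(j)$ is a sum of $|k''|$ terms $\Delta a_{\nu'}(j+h)$ with $|h|\le|k''|$. By (4.1) and (A.1), applying $\partial_p^\alpha\Delta^q$ to it gives a quantity bounded, for each $n$, by
$$
C\langle\nu'\rangle^{-n}\langle k''\rangle^{1+|m-1-q|}\langle j\rangle^{m-1-q}.
$$
The rapid decay of $b_{\nu''}$ absorbs the power of $\langle k''\rangle$. The second term is symmetric. Now use the Leibniz rule $\Delta(fg)(j)=\Delta f(j)\,g(j+1)+f(j)\Delta g(j)$. Since a convolution of rapidly decreasing sequences is rapidly decreasing, we obtain (4.1) with order $m+m'-1$. ∎

**Lemma A.2.** *Let $B\in\mathcal A^{1/2}$ be skew-Hermitian, and write $y=(\theta,p)$. There is a unitary group $e^{tB}$ such that, for $u\in H^\infty$, the map $(t,y)\mapsto e^{tB}u\in H^\infty$ is smooth and $\partial_te^{tB}u=Be^{tB}u=e^{tB}Bu$. Moreover,*
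$$
\|\partial_y^\alpha e^{tB}u\|_{H^\sigma}\le C_{\alpha,\sigma}\|u\|_{H^{\sigma+|\alpha|}},\qquad|t|\le1,\ \sigma\in\mathbb R. \tag{A.2}
$$
*In particular, $e^{-B}$ is $r$-admissible for every $r$.*

*Proof.* The operator $B_N=\Pi_NB\Pi_N$ is a finite skew-Hermitian matrix. Let $w=e^{tB_N}u$ and $J=\langle D\rangle^\sigma\in\mathcal A^\sigma$. By Lemma A.1,
$$
\Big|\frac d{dt}\|Jw\|_{L^2}^2\Big|=2\big|\operatorname{Re}(\Pi_N[J,B]\Pi_Nw,Jw)\big|\le C\|Jw\|_{L^2}^2.
$$
So $\|e^{tB_N}\|_{\mathcal L(H^\sigma)}\le e^{C|t|}$, uniformly in $N$ and $y$. For finite matrices we have Duhamel's formula
$$
e^{tB'}-e^{tB''}=\int_0^te^{(t-t')B'}(B'-B'')e^{t'B''}\,dt'. \tag{A.3}
$$
Since $\|B-B_N\|_{\mathcal L(H^{\sigma+1},H^\sigma)}\le CN^{-1/2}$, it shows that $e^{tB_N}$ converges in every $\mathcal L(H^{\sigma+1},H^\sigma)$, uniformly in $y$ and locally uniformly in $t$. The limit $e^{tB}$ inherits the group law, unitarity and the bound on $H^\sigma$. On $H^\infty$ it also inherits the differential equations in $t$, and (A.3) with $B'=B(y')$ and $B''=B(y)$.

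This last identity gives continuity in $y$. Dividing it by the increment then gives
$$
\partial_ye^{tB}u=\int_0^te^{(t-t')B}(\partial_yB)e^{t'B}u\,dt'.
$$
Differentiating repeatedly proves smoothness in $y$ and (A.2), by induction on $|\alpha|$: a derivative of order $\alpha$ involves at most $|\alpha|$ factors that are derivatives of $B$, each of order $1/2$. Smoothness in $t$ follows from the differential equation. Admissibility follows from (A.2) and the density of $H^\infty$. ∎

### A.2. Properties of Hermitian operators

We use the following consequence of the min–max principle [11, Theorem XIII.1]. Let $A$ and $A'$ be self-adjoint and bounded below, with the same domain and compact resolvents. List their eigenvalues $\mu_n$ increasingly, with multiplicity. If $A\le A'$, then $\mu_n(A)\le\mu_n(A')$ for every $n$. In particular, Hermitian matrices of the same size satisfy Weyl's inequality
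$$
|\mu_n(A)-\mu_n(A')|\le\|A-A'\|. \tag{A.4}
$$
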